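# A short proof of propagation of singularities for subelliptic wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melrose and Letrouit showed that singularities of subelliptic wave equations propagate along null-rays. We give a short proof that needs no time functions, no Fefferman–Phong inequality and no Sobolev bootstrap. The key estimate is the discriminant inequality for a nonnegative quadratic polynomial. Subellipticity and the vanishing of the subprincipal symbol are not used.

## 1. Introduction

### The theorem

Let $X$ be a compact manifold without boundary, with a smooth positive density $\nu$. Let $A$ be a second-order differential operator with smooth coefficients such that
$$(Av,v)\ge0\qquad\text{for all }v\in C^\infty(X). \tag{1}$$
Let $a\ge0$ be its principal symbol, and put $Z=\{a=0\}\subset T^*X\setminus0$. We use the conventions $\omega=d\xi\wedge dx$ and $\omega(H_f,\cdot)=-df$.

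At $\rho\in Z$ we have $da=0$, so $a_\rho=\frac12\operatorname{Hess}_\rho a$ is a well-defined nonnegative quadratic form. Set
$$B_\rho=\{v\in T_\rho(T^*X):\ |\omega(v,w)|\le a_\rho(w)^{1/2}\ \text{ for all }w\}.$$
A **ray** is a curve $\gamma(t)$ in $T^*X\setminus0$ of one of two kinds:

* **(a)** an integral curve of $H_{\sqrt a}$ or of $-H_{\sqrt a}$ in $\{a>0\}$;
* **(b)** a locally Lipschitz curve in $Z$ such that, for every $t$, every limit of difference quotients of $\gamma$ at $t$ lies in $B_{\gamma(t)}$.

These are the null-rays of [L, §2], parametrized by $t$ and projected to $T^*X$. Indeed, a ray of kind (a) lifts, with $\tau=\mp\sqrt a$, to a null bicharacteristic of $p=\tau^2-a$. A ray of kind (b) lifts with $\tau=0$. At such points Melrose's cone $\Gamma$ is by definition the polar, for the form $d\tau\wedge dt+\omega$, of $\{(w_t,w_\tau,w):w_\tau\ge a_\rho(w)^{1/2}\}$. Thus $\partial_t+v\in\Gamma$ means that $\omega(v,w)\le w_\tau$ on this set, which is to say $v\in B_\rho$.

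By a **solution** we mean a solution of $\partial_t^2u+Au=0$ on $\mathbb R\times X$ that is $C^1$, on each bounded time interval, with values in some Sobolev space $H^{-k}(X)$. This includes all finite-energy solutions. If $u$ is a solution, so is $\partial_tu$. Put
$$W_t=WF(u(t))\cup WF(\partial_tu(t)).$$

**Theorem 1.** *Assume (1), and let $u$ be a solution. For every $\rho\in W_0$ there is a ray $\gamma:\mathbb R\to T^*X\setminus0$ with $\gamma(0)=\rho$ and $\gamma(t)\in W_t$ for all $t$.*

In particular, each point of $WF(u(0))$ is joined by a null-ray of length $t$ to a point of $WF(u(-t))\cup WF(\partial_tu(-t))$. This is the main theorem of [L] (Theorem 1 there). In [L], $A$ is also assumed to be real and subelliptic, with vanishing subprincipal symbol.

### Previous work

Off $Z$, the result follows from Hörmander's propagation theorem, which we quote, as [L] does. That theorem gives no information on $Z$, where the whole difficulty lies. The case of symplectic $Z$ was treated with parametrices by B. and R. Lascar and by Melrose; see [L, §1.3].

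Melrose [M] sketched a proof in the general subelliptic case, and Letrouit [L] wrote it out. This is the simplest earlier proof I know of. Its steps are:

1. semicontinuity of the cones and of their reachable sets;
2. construction of time functions adapted to those sets;
3. a commutator computation down to the subprincipal symbol;
4. the Fefferman–Phong inequality;
5. regularization, and a bootstrap based on the subelliptic gain.

Colin de Verdière and Letrouit [CL] showed that propagation inside $Z$ does occur, at all speeds between $0$ and $1$. For related results on analytic and Gevrey singularities, see [W, KW1].

### What is new

The contribution is the proof, which uses none of the five steps above. Its main observation is that for a nonnegative operator $Q$, a one-sided bound on $[\Phi,[\Phi,Q]]$ controls the speed at which $\cos(t\sqrt Q)$ moves the observable $\Phi$ (Lemma 2). Positivity enters only through the fact that $e^{is\Phi}Qe^{-is\Phi}\ge0$, so it never has to be recovered from a degenerate symbol.

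When $\Phi$ has a linear symbol, the double commutator is given by the Hessian of $a$. This produces exactly the sets $B_\rho$ (Proposition 3), and Euler polygons then give the ray. Since only (1) is used, the theorem on the wave kernel also follows quickly (§5).

Several ingredients are classical. Exponential conjugation of a resolvent is the Combes–Thomas method [CT]; see [SW] for light-cone bounds obtained by a similar deformation. Microlocal Carleman estimates were used for hyperbolic equations by Kajitani and Wakabayashi [KW2]. The link between cosine functions and numerical ranges in parabolas is well known, see [C]. Building rays from short steps follows Melrose and Sjöstrand, see [H, §24.3]. No result from these sources is needed for these steps.

## 2. A propagation bound in Hilbert space

We use Glaeser's elementary inequality:
$$f\ge0\ \text{ and }\ f''\le2c^2\ \text{ on }\mathbb R\quad\Longrightarrow\quad f'(0)^2\le4c^2f(0). \tag{2}$$
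It holds because $f(0)+sf'(0)+c^2s^2\ge f(s)\ge0$ for all $s$.

**Lemma 2.** *Let $Q\ge0$ and $\Phi$ be bounded self-adjoint operators depending on a small parameter $h>0$. Put $Q_0=Q$ and $Q_{k+1}=[\Phi,Q_k]$. Suppose that, for constants $M,c>0$,*
$$\|\Phi\|\le M,\qquad \|Q_k\|=O(h^{k-2})\ \text{ for each }k\ge0,\qquad Q_2\ge-2c^2 .$$
*If $\beta-\alpha>cT$, then, uniformly for $|t|\le T$,*
$$\big\|\mathbf 1_{[\beta,\infty)}(\Phi)\,\cos(t\sqrt Q)\,\mathbf 1_{(-\infty,\alpha]}(\Phi)\big\|=O(h^\infty).$$

*Proof.* Fix $N>0$, and put $\lambda=N\log(1/h)$ and $\mu=c\lambda$. Taylor's formula in $\lambda$ gives, in operator norm,
$$Q^\lambda:=e^{\lambda\Phi}Qe^{-\lambda\Phi}=Q+\lambda Q_1+\tfrac12\lambda^2Q_2+o(1). \tag{3}$$
Indeed, each term of order $k\ge3$ is $O(\lambda^kh^{k-2})$. The remainder of order $n$ is at most $\lambda^ne^{2M\lambda}\|Q_n\|=O(\lambda^nh^{n-2-2MN})$, and we fix $n>2+2MN$.

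Let $v$ be a unit vector. The function $f(s)=(e^{is\Phi}Qe^{-is\Phi}v,v)$ is nonnegative on $\mathbb R$, and
$$f'(0)=i(Q_1v,v),\qquad f''(s)=-(Q_2e^{-is\Phi}v,e^{-is\Phi}v)\le2c^2 .$$
Put
$$z=\big((Q+\lambda Q_1+\tfrac12\lambda^2Q_2)v,v\big)=f(0)-i\lambda f'(0)-\tfrac12\lambda^2f''(0).$$
Then $\operatorname{Re}z\ge f(0)-\mu^2$, so (2) gives
$$(\operatorname{Im}z)^2\le4\mu^2f(0)\le4\mu^2(\operatorname{Re}z+\mu^2).$$
Writing $\sqrt z=x+iy$, this reads $y^2(x^2+\mu^2)\le\mu^2(x^2+\mu^2)$. Hence
$$|\operatorname{Im}\sqrt z|\le\mu. \tag{4}$$

Choose $C$, independent of $v$ and $h$, such that $|z|^{1/2}$ and $\|Q\|^{1/2}$ are at most $C/h$. Let $\mathcal R$ be the rectangle
$$|\operatorname{Re}\zeta|\le C/h+1,\qquad|\operatorname{Im}\zeta|\le\mu+1 .$$
For $\zeta\in\partial\mathcal R$, (4) gives $|\zeta^2-z|=|\zeta-\sqrt z|\,|\zeta+\sqrt z|\ge1$. By (3), for small $h$ we therefore have $\|(\zeta^2-Q^\lambda)v\|\ge\frac12$ for all unit vectors $v$. The operator $\zeta^2-Q^\lambda$ is similar to the invertible operator $\zeta^2-Q$. So it is invertible, and its inverse has norm at most $2$.

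By the spectral theorem and the residue theorem,
$$\cos(t\sqrt Q)=\frac1{2\pi i}\oint_{\partial\mathcal R}e^{it\zeta}\,\zeta\,(\zeta^2-Q)^{-1}\,d\zeta .$$
Conjugating this formula gives $\|e^{\lambda\Phi}\cos(t\sqrt Q)e^{-\lambda\Phi}\|=O(h^{-2}e^{c\lambda T})$. The norm in the statement is therefore at most
$$e^{-\lambda\beta}\cdot O(h^{-2}e^{c\lambda T})\cdot e^{\lambda\alpha}=O\big(h^{N(\beta-\alpha-cT)-2}\big).$$
Since $N$ is arbitrary, the lemma follows. ∎

## 3. A short step inside $Z$

Let $\operatorname{Op}(b)=b^w(x,hD)$ be the semiclassical Weyl quantization on $\mathbb R^d$. We use the following textbook facts; see [Z, Ch. 4 and §8.4] and [DS, Ch. 7–8].

* **(S1) Calculus.** For $b$ bounded in $\mathcal S(\mathbb R^{2d})$ and $k\ge0$, the operator $\operatorname{Op}(b):H^{-k}\to L^2$ has norm $O(h^{-k})$. It is self-adjoint on $L^2$ if $b$ is real. Products of such operators, with each other or with semiclassical differential operators, have the usual symbol expansion in $\mathcal S$. In particular $[\operatorname{Op}(b),\operatorname{Op}(b')]=\frac hi\operatorname{Op}(\{b,b'\}+O(h))$. A product is $O(h^\infty):H^{-k}\to L^2$ if the supports of its symbols have empty intersection.

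* **(S2) Easy Gårding inequality.** If $b\in C_c^\infty$ is real and $C>\sup b$, then $\operatorname{Op}(b)\le C$ for small $h$.

* **(S3) Functional calculus.** For real $\phi\in C_c^\infty$ and $g\in C_c^\infty(\mathbb R)$, the operator $g(\operatorname{Op}(\phi))$ is pseudodifferential, with symbol expansion supported in $\phi^{-1}(\operatorname{supp}g)$. Consequently, let $b\in C_c^\infty$, and let $J$ be a half-line containing $\phi(\operatorname{supp}b)$ in its interior. Then multiplying $\operatorname{Op}(b)$ on either side by $\mathbf 1_J(\operatorname{Op}(\phi))$ changes it by $O(h^\infty)$.

* **(S4) Wave front sets.** Let $f\in\mathcal E'(\mathbb R^d)$ and $b\in C_c^\infty(T^*\mathbb R^d\setminus0)$. If $\operatorname{supp}b$ misses $WF(f)$, then $\|\operatorname{Op}(b)f\|_{L^2}=O(h^\infty)$. Conversely, this estimate implies that $b=0$ on $WF(f)$.

Work in a chart $\Omega\subset\mathbb R^d$ in which $\nu=dx$. Such charts exist near every point: replace $x_1$ by a primitive of the density with respect to $x_1$.

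Let $F\subset Z\cap T^*\Omega$ be compact. For $\rho\in F$, $0<\varepsilon\le1$ and $s>0$, put
$$c_\rho(w)=a_\rho(w)^{1/2}+\varepsilon|w|,$$
$$D(\rho,s)=\{\rho'\in Z\cap T^*\Omega:\ |\omega(\rho'-\rho,w)|\le s\,c_\rho(w)\ \text{ for all }w\in\mathbb R^{2d}\}.$$
Fix $L$, depending only on $F$, such that $c_\rho(w)\le L|w|$. The inequalities defining $D(\rho,s)$ then force $|\rho'-\rho|\le Ls$.

**Proposition 3.** *Given $F$ and $\varepsilon$, there is $\delta>0$ with the following property. If $\rho\in F\cap W_t$ and $0<|t'-t|\le\delta$, then $W_{t'}$ meets $D(\rho,|t'-t|)$.*

*Proof.* Fix a real $\theta\in C_c^\infty(\Omega)$ equal to $1$ on an open set $\Omega_0$ containing the projection of $F$. We find $\delta$ for which the following holds.

> **Claim.** Let $\rho\in F$ and $0<s\le\delta$, and suppose that $D=D(\rho,s)$ misses $W_0$. Then there is $b\in C_c^\infty(T^*\Omega_0\setminus0)$ with $b(\rho)=1$ such that
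> $$\|\operatorname{Op}(b)\theta u(t)\|_{L^2}=O(h^\infty)\quad\text{uniformly for }|t|\le s. \tag{5}$$

The claim also applies to $\partial_tu$, whose Cauchy data $\partial_tu(0)$ and $-Au(0)$ have wave front sets in $W_0$. By (S4) it therefore gives $\rho\notin W_t$ for $|t|\le s$. After a translation in time, this is the proposition.

**Step 1: localize with almost no increase in the Hessian.** Take $\psi\in C^\infty(\mathbb R;[0,1])$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Let $r$ denote the distance to $\rho$ in $\mathbb R^{2d}$. For small $\kappa>0$, put
$$\chi=\psi(\kappa\log r),\qquad q=\chi^2a .$$
Then $\chi=1$ on the ball $V=\{r<e^{-2/\kappa}\}$. On $\operatorname{supp}\chi$ we have $r\le e^{-1/\kappa}\le\kappa$, and
$$\nabla(\chi^2)=O(\kappa/r),\qquad\nabla^2(\chi^2)=O(\kappa/r^2),$$
$$a=O(r^2),\qquad\nabla a=O(r),\qquad\tfrac12\nabla^2a=a_\rho+O(r).$$
Hence $\frac12\partial_w^2q\le a_\rho(w)+C\kappa|w|^2$ everywhere, with $C$ uniform in $\rho\in F$. Fix $\kappa$, independent of $\rho$, so small that $\operatorname{supp}\chi\subset T^*\Omega_0\setminus0$ and
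$$\partial_w^2q\le2c_\rho(w)^2\quad\text{on }\mathbb R^{2d},\text{ for all }w. \tag{6}$$
Choose $\delta$ with $L\delta<e^{-2/\kappa}$. Then $D$ is a compact subset of $V$, and
$$D=\{\rho'\in\mathbb R^{2d}:\ q(\rho')=0,\ \ |\omega(\rho'-\rho,w)|\le s\,c_\rho(w)\text{ for all }w\}. \tag{7}$$

On $L^2(\mathbb R^d)$ define
$$A_0=\theta A\theta,\qquad K=\operatorname{Op}(\chi),\qquad Q=KA_0K,\qquad\mathcal C(t)=\cos(t\sqrt Q).$$
Here $Q\ge0$ by (1), and $h^2Q=\operatorname{Op}(q+O(h))$ by (S1).

**Step 2: only points of $D$ can reach $\rho$.** Let $\rho'\in\mathbb R^{2d}\setminus D$. There are a real $\phi\in C_c^\infty(\mathbb R^{2d})$ and $c_0\ge0$ such that
$$\{\phi,\{\phi,q\}\}\le2c_0^2,\qquad\phi(\rho)-\phi(\rho')>c_0s .$$
Indeed, (7) leaves two cases.

* If $q(\rho')>0$, take $\phi=-q$ and $c_0=0$.
* Otherwise $\omega(\rho-\rho',w)>s\,c_\rho(w)$ for some $w$. Take $c_0=c_\rho(w)$, and let $\phi=\omega(\cdot,w)$ on an open ball containing $\rho'$ and $\operatorname{supp}\chi$. On that ball $H_\phi=w$, so (6) applies.

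Choose $c>c_0$ and $\phi(\rho')<\alpha<\beta<\phi(\rho)$ with $\beta-\alpha>cs$, and let $\Phi=\operatorname{Op}(\phi)$. By (S1), $\|Q_k\|=O(h^{k-2})$ and
$$Q_2=-\operatorname{Op}(\{\phi,\{\phi,q\}\})+O(h).$$
So $Q_2\ge-2c^2$ for small $h$, by (S2). Lemma 2 and (S3) now give
$$\operatorname{Op}(b)\,\mathcal C(t)\operatorname{Op}(e)=O(h^\infty)\quad\text{on }L^2,\text{ uniformly for }|t|\le s, \tag{8}$$
whenever $b,e\in C_c^\infty$ are supported in the neighbourhoods $\{\phi>\beta\}$ of $\rho$ and $\{\phi<\alpha\}$ of $\rho'$, respectively.

By a finite partition of unity, (8) holds for any given $e\in C_c^\infty(\mathbb R^{2d}\setminus D)$, provided $b$ is supported close enough to $\rho$. By integration it also holds with $\mathcal C(t)$ replaced by $S(t)=\int_0^t\mathcal C(\sigma)\,d\sigma$.

**Step 3: Duhamel's formula.** Put $v=K\theta u$. Then
$$g:=\partial_t^2v+Qv=KA_0(K^2-1)\theta u+K\theta A(\theta^2-1)u ,$$
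and
$$v(t)=\mathcal C(t)v(0)+S(t)\partial_tv(0)+\int_0^tS(t-\sigma)g(\sigma)\,d\sigma. \tag{9}$$
The second term of $g$ is $O(h^\infty)$, because $\theta A(\theta^2-1)u$ vanishes on $\Omega_0$.

The set $U=V\setminus W_0$ is an open neighbourhood of $D$. Choose $e\in C_c^\infty(\mathbb R^{2d}\setminus D)$ equal to $1$ near $\operatorname{supp}\chi\setminus U$. The symbol expansion of $(1-\operatorname{Op}(e))K$ is then supported in a compact subset of $U$. On $U$ the Cauchy data have no wave front set, and $\chi^2-1=0$. By (S4) and (S1), each of the vectors $f=v(0),\ \partial_tv(0),\ g(\sigma)$ therefore satisfies
$$f=\operatorname{Op}(e)f+O(h^\infty)_{L^2},\qquad\|f\|_{L^2}=O(h^{-k}),$$
for some fixed $k$, uniformly in $|\sigma|\le s$.

Choose $b\in C_c^\infty(V)$ with $b(\rho)=1$ such that (8) holds for this $e$. Then (9) gives $\operatorname{Op}(b)v(t)=O(h^\infty)$ uniformly for $|t|\le s$. Since $\chi=1$ on $V$, this is (5). ∎

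## 4. Proof of Theorem 1

### The case $\rho\in Z$

In a chart as above, take two concentric closed balls in $T^*\Omega\setminus0$, of radii $R$ and $2R$, with $\rho$ in the smaller one. Let $F$ be the intersection of $Z$ with the larger one, and put $T=R/L$.

For $n\ge1$, take $\varepsilon=1/n$ and a step $s\le\min(\delta,1/n)$ such that $T/s$ is an integer. Proposition 3 gives, successively,
$$\rho_0=\rho,\qquad\rho_{j+1}\in D(\rho_j,s)\cap W_{(j+1)s}\qquad(0\le j<T/s).$$
These points stay in $F$, since $|\rho_{j+1}-\rho_j|\le Ls$. Let $\gamma_n$ be the piecewise affine curve with $\gamma_n(js)=\rho_j$. The curves $\gamma_n$ are $L$-Lipschitz, so a subsequence converges uniformly on $[0,T]$ to a Lipschitz curve $\gamma$.

For $t\in(js,(j+1)s]$, Proposition 3 gives a point of $Z\cap W_t$ within distance $Ls$ of $\rho_j$. Since $Z\cap W_t$ is closed, $\gamma(t)\in Z\cap W_t$.

Fix $t$, $w$ and $c>a_{\gamma(t)}(w)^{1/2}$. The Hessian of $a$ is continuous. So there is a neighbourhood $I$ of $t$ in $[0,T]$, which we take to be an interval, on which $|\omega(\dot\gamma_n,w)|\le c$ almost everywhere for all large $n$ in the subsequence. Integrating and passing to the limit gives
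$$|\omega(\gamma(t')-\gamma(t),w)|\le c\,|t'-t|\qquad(t'\in I).$$
Thus every limit of difference quotients at $t$ lies in $B_{\gamma(t)}$, and $\gamma$ is a ray.

Finitely many of the smaller balls cover the unit covectors in $Z$, for any fixed Riemannian metric. So one $T>0$ works for all unit starting points. Dilations in $\xi$ preserve $Z$ and $W_t$. They also preserve rays, because they multiply $\omega$ and $a_\rho^{1/2}$ by the same factor. Hence the same $T$ works for every starting point in $Z$. Concatenation gives a ray on $[0,\infty)$, and the same argument for $u(-t)$ extends it to $\mathbb R$.

### The case $a(\rho)>0$

This case is classical, and we include the reduction for completeness. Let $P=\partial_t^2+A$. We use Hörmander's theorem [H, Theorem 26.1.1]: a null bicharacteristic segment that misses $WF(Pf)$ is either contained in $WF(f)$ or disjoint from it.

By elliptic regularity, $WF(\partial_tu)\subset WF(u)\subset\{\tau^2=a\}$, and this set contains no nonzero covector with $\xi=0$. By the restriction theorem [H, Theorem 8.2.4], $\rho\in W_0$ therefore lifts to a point $(0,\tau,\rho)\in WF(u)$, with $\tau^2=a(\rho)>0$.

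The bicharacteristic through this point is $t\mapsto(t,\tau,\gamma(t))$, where $\gamma$ is a ray of kind (a). It exists for all $t$. Indeed, (2) applied to $\theta^2a$ in each coordinate gives locally $|\partial_\xi a|\le C\sqrt a$ and $|\partial_xa|\le C|\xi|\sqrt a$, so that $|\dot x|\le C$ and $|\dot\xi|\le C|\xi|$. By Hörmander's theorem the whole bicharacteristic lies in $WF(u)$.

Fix $t_0$ and put $f=\mathbf 1_{\{t>t_0\}}u$. The bicharacteristic lies in $WF(f)$ for $t>t_0$, but not for $t<t_0$. So it meets the wave front set of
$$Pf=\delta'_{t_0}\otimes u(t_0)+\delta_{t_0}\otimes\partial_tu(t_0).$$
Every point of that set with $\xi\ne0$ has $t=t_0$ and $(x,\xi)\in W_{t_0}$ [H, Theorem 8.2.9]. Hence $\gamma(t_0)\in W_{t_0}$. This completes the proof of Theorem 1. ∎

## 5. Two consequences

### Sub-Laplacians

Let $A=\sum Y_i^*Y_i$ for real vector fields $Y_i$, and put $\ell_i(x,\xi)=\xi(Y_i(x))$. Then $a=\sum\ell_i^2$, and rays of kind (a) project to normal geodesics of unit speed.

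For $\rho\in Z$ we have $a_\rho(w)=\sum\omega(H_{\ell_i},w)^2$. A compact convex set is determined by its support function, so
$$B_\rho=\Big\{\sum c_iH_{\ell_i}(\rho):\ \sum c_i^2\le1\Big\}.$$
A ray of kind (b) therefore satisfies $\ell_i(\gamma)=0$ and, almost everywhere, $\dot\gamma=\sum c_i(t)H_{\ell_i}(\gamma)$ with $\sum c_i^2\le1$. It is an abnormal extremal whose projection has speed at most $1$. This is the description obtained in [L, §5.2].

### The wave kernel

First note that for every solution,
$$(t,\tau,\rho)\in WF(u)\quad\Longrightarrow\quad\tau^2=a(\rho)\ \text{ and }\ \rho\in W_t. \tag{10}$$
For $a(\rho)>0$ this was shown at the end of §4. For $\rho\in Z$, take $t=0$ and suppose that $\rho\notin W_0$. Then $D(\rho,s)$ misses $W_0$ for small $s$, so (5) holds. Cut off to $|t|<s$ and apply a semiclassical cutoff in $(t,\tau)$. Then (S4) in $\mathbb R^{1+d}$ gives $(0,\tau,\rho)\notin WF(u)$.

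Let $\mathcal G(t,x,y)$ be the kernel of $\sin(t\sqrt A)/\sqrt A$, defined using the Friedrichs extension. The following is the kernel theorem [L, Theorem 4], in terms of rays.

**Corollary 4.** *Assume (1). If $(t,\tau;x,\xi;y,-\eta)\in WF(\mathcal G)$, then $\tau^2=a(x,\xi)=a(y,\eta)$, and there is a ray $\gamma$ with $\gamma(0)=(y,\eta)$ and $\gamma(t)=(x,\xi)$.*

*Proof.* Let $A_x$ be $A$ acting in the first variable on $X\times X$. It is not subelliptic, but it satisfies (1). The kernel $\mathcal G$ is a solution for $A_x$, with Cauchy data $0$ and the delta distribution of the diagonal.

By (10), $\tau^2=a(x,\xi)$. By (10) and Theorem 1, there is a ray $(\gamma,\tilde\gamma)$ for $A_x$ that equals $(x,\xi;y,-\eta)$ at time $t$ and is conormal to the diagonal at time $0$. The symbol of $A_x$ does not depend on the second factor, so $\tilde\gamma$ is constant. Hence $\gamma(0)=(y,\eta)$ and $\eta\ne0$.

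It remains to see that $\gamma$ avoids the zero section, so that it is a ray for $A$. This is clear for kind (a). For kind (b), testing the definition of $B_\rho$ with $w=(w_x,0)$ gives $|\dot\xi|\le C|\xi|$ in each chart, and Gronwall's inequality applies. Finally, $a$ is constant along rays. ∎
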